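\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Photon-neutrino interactions in magnetic fields of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-energy amplitudes for $\gamma\gamma\to\nu\bar\nu$ in a homogeneous
magnetic field are calculated to all orders in $B/B_c$, with both vector and
axial couplings. The cross section and the energy-loss rate are obtained in
closed form. They join the weak- and strong-field limits, which overestimate the
rate at $B=2B_c$ by factors of 2.7 and 4.4. The emitted neutrinos are also shown
to carry a net momentum along the field.
\end{abstract}
\maketitle

A hot photon gas can lose energy through the reaction $\gamma\gamma\to\nu\bar\nu$.
In vacuum this channel is almost closed, since its amplitude vanishes for massless
neutrinos with a local weak interaction \cite{GM}. Shaisultanov \cite{Sh} showed
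that a magnetic field opens it. Starting from the effective action of Dicus and
Repko \cite{DR1}, he found the cross section and the energy-loss rate for
$B\le0.1B_c$, where $B_c=m_e^2/e=4.41\times10^{13}$~G. The weak-field calculation
was extended to higher energies in \cite{Chyi,DR2}, and its normalization was
corrected in \cite{DR2}. The opposite limit $B\gg B_c$ was studied in
\cite{LS,CKM} and most completely by Chistyakov and Mikheev \cite{CM}, who
included photon dispersion and found the rate numerically. Magnetar surface
fields, from about $B_c$ to a few tens of $B_c$, lie between these limits. The
tools for this region exist. The vector current follows from the Heisenberg-Euler
Lagrangian, as noted in \cite{Io,GS}, and the axial current in a slowly varying
field was found by Gies and Shaisultanov \cite{GS}. To our knowledge, however,
neither the cross section nor the rate has been obtained there.

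Here we calculate both for arbitrary $\beta=B/B_c$, to lowest order in $\alpha$
and $\omega/m_e$. The main results are Eqs.~(\ref{sigma}), (\ref{Q}) and
(\ref{Pz}). In the derivations $m_e=1$, fields are measured in units of $B_c$, and
the external field points along $+z$. The interaction is
\begin{equation}
{\cal L}_{\rm eff}=-\frac{G_F}{\sqrt2}N_\mu\,(g_Vj^\mu-g_Aj_5^\mu),\qquad
N_\mu=\bar\nu\gamma_\mu(1-\gamma_5)\nu ,
\end{equation}
where $j^\mu$ and $j_5^\mu$ are the vacuum expectation values of
$\bar e\gamma^\mu e$ and $\bar e\gamma^\mu\gamma_5e$. The couplings are
$g_V=\pm\frac12+2\sin^2\theta_W$ and $g_A=\pm\frac12$, with the upper signs for
$\nu_e$. We need both currents to second order in the photon fields ${\bf e}$,
${\bf h}$, which obey the free Maxwell equations.

We begin with the vector current. For the total field let
${\cal F}=({\bf B}^2-{\bf E}^2)/2=(a^2-b^2)/2$ and
${\cal G}={\bf E}\cdot{\bf B}=ab$, and put $\chi(x)=x\coth x$. The
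Heisenberg-Euler Lagrangian \cite{Schw} is
\begin{align}
12\pi^2L&=-\frac32\int_0^\infty\frac{dt}{t^3}e^{-t}
\Big[\chi(at)\chi(ibt)-1-\frac{a^2-b^2}{3}t^2\Big]\nonumber\\
&=6a^2Z\Big(\frac1{2a}\Big)+b^2\Big[\frac{a^2}{6}
-\frac12Z''\Big(\frac1{2a}\Big)\Big]+O(b^4),\label{HE}
\end{align}
where, with the Hurwitz zeta function in its usual role \cite{DiRe},
\begin{align}
Z(r)&=-\frac14\int_0^\infty\frac{dx}{x^3}e^{-2rx}\Big[\chi(x)-1-\frac{x^2}3\Big]
\nonumber\\
&=\zeta'(-1,r)-\frac1{12}+\frac{r^2}4
-\Big(\frac{r^2}2-\frac r2+\frac1{12}\Big)\ln r ,\\
Z'(r)&=\ln\Gamma(r)-\Big(r-\frac12\Big)\ln r+r-\frac12\ln2\pi-\frac1{12r}.\nonumber
\end{align}
Write (\ref{HE}) as $U_0({\cal F})+\frac12U_1({\cal F}){\cal G}^2$ and insert
${\cal F}=\beta^2/2+\beta h_z+({\bf h}^2-{\bf e}^2)/2$ and
${\cal G}=\beta e_z+{\bf e}\cdot{\bf h}$. The cubic term, familiar from photon
splitting \cite{Adler}, is
\begin{equation}
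12\pi^2L_3=\frac{\lambda_1}2h_z({\bf h}^2-{\bf e}^2)
+\lambda_2e_z\,{\bf e}\cdot{\bf h}
+\frac{\lambda_3}6h_z^3+\frac{\lambda_4}2h_ze_z^2 .\label{L3}
\end{equation}
Here $\lambda_1=\beta U_0''$, $\lambda_2=\beta U_1$, $\lambda_3=\beta^3U_0'''$ and
$\lambda_4=\beta^3U_1'$. We list them together with two functions
$\lambda_5,\lambda_6$ that will appear in the axial current. With $Z$ taken at
$r=1/2\beta$,
\begin{align}
\lambda_1&=12r^2(rZ''-Z'),&\lambda_3&=\beta\,d\lambda_1/d\beta-\lambda_1,\nonumber\\
\lambda_2&=\frac1{6r}-2rZ''+12r(2Z-rZ'),&
\lambda_4&=\beta\,d\lambda_2/d\beta-\lambda_2,\label{lam}\\
\lambda_5&=12r^2Z'',&\lambda_6&=\tfrac12\beta\,d\lambda_5/d\beta-\lambda_5 .\nonumber
\end{align}
For $\beta\ll1$ one has $\lambda_1\simeq4\beta/15$, $\lambda_2\simeq7\beta/15$ and
$\lambda_5\simeq2\beta^2/5$, while the others are $O(\beta^3)$ or smaller. For
$\beta\to\infty$, $(\lambda_1,\dots,\lambda_6)\to(0,1,0,-1,1,-1)$.

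The axial current is contained in the general result of \cite{GS}. We derive it
directly in the form needed here. In Euclidean space let $\Pi=-i\partial-A$,
$V=\frac12\sigma_{\mu\nu}F_{\mu\nu}$ and $K=\exp[-t(\Pi^2-V)]$. The electron
propagator is $(1-i\gamma\Pi)\int dt\,e^{-t}K$. Since $\gamma\Pi$ commutes with
$K$, it can be moved around the trace, and
\begin{equation}
j_{5\nu}=-\frac12\int_0^\infty dt\,e^{-t}\,{\rm tr}\,\gamma_5
\big[\partial_\nu K+\sigma_{\mu\nu}\{\Pi_\mu,K\}\big],\label{j5}
\end{equation}
where diagonal matrix elements are understood. At a given point choose axes with
$F_{12}=a$, $F_{34}=b$ and the other components zero; $b$ is Euclidean until we
continue back. Then $V=a\sigma_{12}+b\sigma_{34}$ and
$\gamma_5=\sigma_{12}\sigma_{34}$. Put $x=at$ and $y=bt$. In a constant field the
diagonal element of $e^{-t\Pi^2}$ is $D=ab/(16\pi^2\sinh x\sinh y)$. Take $\nu=3$
or $4$. The first term in the trace gives $T_0=\partial_\nu(ab)/4\pi^2$. In the
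second term one field gradient enters, either through $\Pi^2$ or through $V$.

For the first possibility, varying ${\rm Tr}\,e^{-t\Pi^2}=\int D$ gives
$\{\Pi_\mu,e^{-t\Pi^2}\}=t^{-1}\partial_\rho(A_1F+A_2\tilde F)_{\mu\rho}$. Here
$A_1=(aD_a-bD_b)/(a^2-b^2)$ and $A_2=(aD_b-bD_a)/(a^2-b^2)$, and subscripts on $D$
denote derivatives. Both $F$ and $\tilde F$ are divergence free, so this
contribution is
\begin{equation}
T_1=\frac4t\sinh x\cosh y\,
(\partial_\nu D_b-A_1\partial_\nu b-A_2\partial_\nu a).
\end{equation}
For the second, insert $\xi_\rho\partial_\rho V$, where $\xi$ is the displacement
from the given point, at proper time $t(1-v)/2$. The integral over the insertion
time is $t$ times the average $\langle\dots\rangle$ over $-1<v<1$. The
constant-field solution $\Pi(t')=e^{-2iFt'}\Pi$ of the Heisenberg equations
\cite{Schw} gives the orbital factor
\[
D\,\big[i\delta_{\mu\rho}\sinh xv+\epsilon_{\mu\rho}(\cosh xv-\cosh x)\big]/\sinh x
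\]
in the 12 plane, and the same with $x\to y$ in the 34 plane. For $\mu=3,4$ the
spin trace is $(4/t)\epsilon_{\mu\nu}\partial_\rho(\sinh x\cosh y)$. For $\mu=1,2$
it is
\[
-4(\epsilon_{\mu i}\cosh xv+i\delta_{\mu i}\sinh xv)
(\epsilon_{\nu\gamma}\cosh yv+i\delta_{\nu\gamma}\sinh yv)\,\partial_\rho F_{i\gamma},
\]
with $i=1,2$ and $\gamma=3,4$. The Maxwell equations give
$\partial_iF_{i\gamma}=\epsilon_{\gamma\delta}\partial_\delta b$ and
$\epsilon_{ij}\partial_jF_{i\gamma}=\partial_\gamma a$. The two cases therefore
yield
\begin{align}
T_2&=\frac4tD_b\,\partial_\nu(\sinh x\cosh y),\\
T_3&=\frac{4tD}{\sinh x}\big[\langle(1-\cosh x\cosh xv)\cosh yv\rangle\partial_\nu b
-\cosh x\,\langle\sinh xv\sinh yv\rangle\partial_\nu a\big].\nonumber
\end{align}
The $\partial_\nu D_b$ term of $T_1$ and $T_2$ add up to
$[a(\chi''(y)-1)\partial_\nu b+(\chi'(y)/t-b)\partial_\nu a]/4\pi^2$. The rest of
$T_1$ and $T_3$ add up to
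$[(b\Delta-\chi'(y)/t)\partial_\nu a-a\Delta\partial_\nu b]/4\pi^2$, where
$\Delta=(y^2/\sinh^2y-x^2/\sinh^2x)/(x^2-y^2)$. Including $T_0$,
\begin{equation}
j_{5\nu}=-\frac1{8\pi^2}\int_0^\infty dt\,e^{-t}
\big[\Delta\,(b\,\partial_\nu a-a\,\partial_\nu b)
+a\chi''(y)\,\partial_\nu b\big],\qquad\nu=3,4.\label{j5b}
\end{equation}
The components $\nu=1,2$ follow from $a\leftrightarrow b$.

This current is odd in $b$, and $b$ is of first order in the photon fields, so
only the term linear in $b$ is needed. At $y=0$ we have
$\Delta=x^{-2}-\sinh^{-2}x$, $\chi''(x)=2\Delta+x\,d\Delta/dx$ and $\chi''(0)=2/3$.
Binet's integral for $Z''$ gives $\int dt\,e^{-t}\Delta=[1-\lambda_5(a)]/3$. For
$\nu=1,2$ the integral in (\ref{j5b}) is then exactly
$\partial_\nu[(1-\lambda_5)ab/3]$. A four-gradient does not couple to the conserved
current $N_\mu$, so we subtract this one from all components. In Minkowski space
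there remains
\begin{equation}
12\pi^2j_5^\mu=P^{\mu\nu}\Big[\lambda_5(a)\,\partial_\nu{\cal G}
+\lambda_6(a)\,{\cal G}\,\frac{\partial_\nu a}{a}\Big].\label{j5c}
\end{equation}
Here $P$ projects on the local time-field plane. To first order $a=\beta+h_z$ and
\[
P^{00}=1,\qquad P^{0i}=({\bf e}\times\hat{\bf z})^i/\beta,\qquad
P^{ij}=-\hat z^i\hat z^j-(\hat z^ih_\perp^j+h_\perp^i\hat z^j)/\beta .
\]
The overall sign in (\ref{j5c}) is fixed at $\beta\gg1$. There (\ref{HE}) gives
$j^z=-\beta\,\partial_te_z/12\pi^2$. This current is carried by the lowest Landau
level, where the spin is opposite to ${\bf B}$, so that $j_5^0=-j^z$. For weak
fields (\ref{j5c}) agrees, up to a gradient, with the $m_e^{-6}$ term of Eq.~(11)
in \cite{GS}.

We can now write down the amplitudes. Let $k_i=\kappa_i(u_i+\rho_i)$, where
$\kappa_i=\omega_i\sin\theta_i$ and
\begin{align*}
u_i&=(\cosh\eta_i,0,0,\sinh\eta_i),&\rho_i&=(0,\cos\varphi_i,\sin\varphi_i,0),\\
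w_i&=(\sinh\eta_i,0,0,\cosh\eta_i),&n_i&=(0,-\sin\varphi_i,\cos\varphi_i,0).
\end{align*}
The mode $X$ has polarization $n_i$, and, apart from a phase,
${\bf e}=\omega{\bf n}$, ${\bf h}=\kappa\hat{\bf z}-k_z\boldsymbol\rho$. The mode
$O$ has polarization $w_i$ and ${\bf e}=\kappa\hat{\bf z}-k_z\boldsymbol\rho$,
${\bf h}=-\omega{\bf n}$. Denote by $C,S$ the cosh and sinh of $\eta_1-\eta_2$, and
by $c,s$ the cosine and sine of $\varphi_1-\varphi_2$. Put
\[
d=C-c,\qquad g=1-Cc,\qquad\tau=sS,\qquad g^2+\tau^2=d^2 .
\]
The total momentum $q=k_1+k_2$ has $q^2=2\kappa_1\kappa_2d$. We also use
\begin{gather*}
\Phi=\kappa_1n_1+\kappa_2n_2,\qquad\Psi=\kappa_1w_1+\kappa_2w_2,\qquad
q_\parallel=\kappa_1u_1+\kappa_2u_2,\\
X_{1,2}=d\,n_{1,2}\mp s(u_{1,2}+\rho_{1,2}),\qquad
O_{1,2}=d\,w_{1,2}\mp S(u_{1,2}+\rho_{1,2}).
\end{gather*}

The vector amplitude is the part of (\ref{L3}) trilinear in the two photon fields
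and in ${\bf e}_3=q^0{\bf N}-{\bf q}N^0$, ${\bf h}_3={\bf q}\times{\bf N}$. Here
$h_{3z}=-N\Phi$ and $e_{3z}=-N\Psi$. The two invariants
${\bf h}_i{\bf h}_j-{\bf e}_i{\bf e}_j$ and ${\bf e}_i{\bf h}_j+{\bf h}_i{\bf e}_j$,
divided by $\kappa_1\kappa_2$, equal $(g,-\tau)$, $(-g,\tau)$ and $(\tau,g)$ for
the photon pairs $XX$, $OO$ and $XO$. For $j=3$ they equal $(NX_i,-NO_i)$ if
photon $i$ is in the mode $X$, and $(NO_i,NX_i)$ if it is in the mode $O$. The
axial amplitude is the bilinear part of (\ref{j5c}). Up to a common phase,
\begin{equation}
{\cal M}=\frac{G_F}{\sqrt2}\frac{\alpha}{3\pi m_e^2}\,\kappa_1\kappa_2\,
N_\mu(g_VJ^\mu-g_AY^\mu),
\end{equation}
where
\begin{align}
J_{XX}&=-(\lambda_3+\lambda_1g)\Phi+\lambda_2\tau\Psi
+\lambda_1(\kappa_1X_2+\kappa_2X_1),\nonumber\\
J_{OO}&=(\lambda_1g-\lambda_4)\Phi-\lambda_2\tau\Psi
+\lambda_2(\kappa_1X_2+\kappa_2X_1),\nonumber\\
J_{XO}&=-\lambda_1\tau\Phi-(\lambda_4+\lambda_2g)\Psi
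+\lambda_1\kappa_1O_2-\lambda_2\kappa_2O_1,\nonumber\\
Y_{XX}&=-\lambda_5\tau q_\parallel,\label{amp}\\
Y_{OO}&=\lambda_5[\tau q_\parallel+\kappa_2(sw_1+Sn_1)-\kappa_1(sw_2+Sn_2)],\nonumber\\
Y_{XO}&=\lambda_5[gq_\parallel+\kappa_2(2u_2-cu_1+C\rho_1)]
+\lambda_6(\kappa_1u_1+2\kappa_2u_2).\nonumber
\end{align}
The $OX$ amplitudes follow from $1\leftrightarrow2$, and crossing gives
$\gamma\nu\to\gamma\nu$. As a check, for $\beta\to\infty$ the $XX$ and $XO$
amplitudes reproduce the low-energy limit of Eqs.~(22) and (23) of \cite{CM}.

Integration over the neutrino phase space replaces $N_\mu N_\nu^*$ by
$(q_\mu q_\nu-q^2g_{\mu\nu})/3\pi$. The cross section averaged over photon
polarizations is therefore
\begin{equation}
\sigma=\frac{G_F^2\alpha^2}{864\pi^3m_e^4}\,\frac{\kappa_1\kappa_2}{d}\,W,\qquad
W=g_V^2W_V+g_A^2W_A+g_Vg_AW_{VA},\label{sigma}
\end{equation}
where $W=\sum_{\rm pol}[(q{\cal J})^2-q^2{\cal J}^2]$ and ${\cal J}=g_VJ-g_AY$. The
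sums follow from $qJ=0$ and the products
\[
u_1u_2=-w_1w_2=C,\quad w_1u_2=-w_2u_1=S,\quad
\rho_1\rho_2=n_1n_2=-c,\quad n_1\rho_2=-n_2\rho_1=s .
\]
For $i\ne j$ these imply $X_i^2=O_i^2=-d^2$, $X_1X_2=-O_1O_2=dg$,
$X_in_i=O_iw_i=-d$, $X_in_j=-O_iw_j=g$ and $X_iw_j=O_in_j=\tau$. We find
\begin{align}
W_V&=2\kappa_1\kappa_2d\,[(\kappa_1^2+\kappa_2^2){\cal A}
+2\kappa_1\kappa_2{\cal B}],\nonumber\\
W_A&=(\kappa_1^4+\kappa_2^4){\cal C}_0
+\kappa_1\kappa_2(\kappa_1^2+\kappa_2^2){\cal C}_1
+\kappa_1^2\kappa_2^2{\cal C}_2,\label{W}\\
W_{VA}&=4\kappa_1\kappa_2(\kappa_1^2-\kappa_2^2)\,d\,S\,
[2\lambda_5(\lambda_2-\lambda_1)d-\lambda_6(2\lambda_2-\lambda_1)c],\nonumber
\end{align}
with
\begin{align*}
{\cal A}={}&(6\lambda_1^2-4\lambda_1\lambda_2+6\lambda_2^2)d^2
+4[\lambda_1\lambda_3+(2\lambda_2-\lambda_1)\lambda_4]g+\lambda_3^2+3\lambda_4^2,\\
{\cal B}={}&2(\lambda_1^2c+\lambda_2^2C)d^2
+(\lambda_2-3\lambda_1)(\lambda_1+\lambda_2)dg
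+2\lambda_1(\lambda_3-\lambda_4)cg+4\lambda_2\lambda_4Cg\\
&-2\lambda_1(\lambda_3+\lambda_4)d+(\lambda_3^2+\lambda_4^2)c+2\lambda_4^2C,\\
{\cal C}_0={}&10d^2\lambda_5^2+14g\lambda_5\lambda_6+5\lambda_6^2,\\
{\cal C}_1={}&(12d^3+28cd^2-4ds^2)\lambda_5^2+[g(16C+20c)-2d]\lambda_5\lambda_6
+(8C+10c)\lambda_6^2,\\
{\cal C}_2={}&(22d^2-8g^2-12gd^2)\lambda_5^2
+(20+16Cc-4C^2-8c^2-24C^2c^2)\lambda_5\lambda_6\\
&+(8+16Cc+2C^2)\lambda_6^2 .
\end{align*}
At order $\beta^2$ the bracket in $W_V$ is $(\beta d/30)^2$ times
\[
1112(\kappa_1^2+\kappa_2^2)+\kappa_1\kappa_2(1480c-440s^2/d+784d).
\]
This reproduces the cross section of \cite{Sh}, whose coefficient 392 multiplies
$F_{\mu\nu}F^{\mu\nu}=2B^2$.

As an example, take a head-on collision of photons of energy $\omega$ across the
field, so that $C=1$ and $c=-1$. Then
\begin{equation}
\sigma=\frac{G_F^2\alpha^2\omega^6}{216\pi^3m_e^4}
\big[4g_V^2(3\lambda_2-\lambda_1+\lambda_4)^2+g_A^2\lambda_5^2\big].
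\end{equation}
The prefactor is $1.10\times10^{-52}(\omega/m_e)^6$~cm$^2$. For $\nu_e$ the bracket
starts as $4.7\beta^2$, in agreement with \cite{DR2}, and tends to $15.0$ in strong
fields. Here and below $\sin^2\theta_W=0.23$.

We turn to the energy lost by a photon gas at temperature $T$. For one flavor the
rate per unit volume is
\begin{equation}
Q=\frac12\int\prod_{i=1,2}\frac{d^3k_i}{(2\pi)^32\omega_i(e^{\omega_i/T}-1)}\;
(\omega_1+\omega_2)\,\frac{G_F^2\alpha^2}{54\pi^3m_e^4}\,
\kappa_1^2\kappa_2^2W ,\label{Qdef}
\end{equation}
where the factor $\frac12$ accounts for identical photons. The term $W_{VA}$ is odd
under $k_{iz}\to-k_{iz}$ and drops out. The rest of $\kappa_1^2\kappa_2^2W$ is a
sum of terms $\kappa_1^m\kappa_2^nC^jc^l$ with $m+n=8$. The azimuthal averages of
$c^2$ and $c^4$ are $\frac12$ and $\frac38$, and odd powers vanish. Since
$C=(1-\cos\theta_1\cos\theta_2)/\sin\theta_1\sin\theta_2$, the polar averages
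$I_{mn}^j=\langle\sin^m\theta_1\sin^n\theta_2\,C^j\rangle$ are elementary:
\[
I_{62}^{0,2}=\frac{96,\ 176}{315},\qquad
I_{53}^{1,3}=\frac{16,\ 36}{45},\qquad
I_{44}^{0,2,4}=\frac{64,\ 104,\ 384}{225}.
\]
The angular average of $\kappa_1^2\kappa_2^2W_{V,A}$ thus takes the form
\[
\frac{32}{315}R_0(\omega_1^6\omega_2^2+\omega_1^2\omega_2^6)
+\frac{16}{45}R_1(\omega_1^5\omega_2^3+\omega_1^3\omega_2^5)
+\frac{16}{225}R_2\,\omega_1^4\omega_2^4 ,
\]
where $R_0^V=0$ and
\begin{align}
R_1^V={}&45\lambda_1^2-30\lambda_1\lambda_2+45\lambda_2^2
+12\lambda_1(\lambda_3-\lambda_4)+24\lambda_2\lambda_4
+2\lambda_3^2+6\lambda_4^2,\nonumber\\
R_2^V={}&-270\lambda_1^2-120\lambda_1\lambda_2+330\lambda_2^2
-110\lambda_1\lambda_3-26\lambda_1\lambda_4+156\lambda_2\lambda_4
-8\lambda_3^2+44\lambda_4^2,\nonumber\\
R_0^A={}&70\lambda_5^2+42\lambda_5\lambda_6+15\lambda_6^2,\label{R}\\
R_1^A={}&15\lambda_5^2+4\lambda_5\lambda_6+8\lambda_6^2,\nonumber\\
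R_2^A={}&-51\lambda_5^2-40\lambda_5\lambda_6+45\lambda_6^2 .\nonumber
\end{align}
The energy integrals are
$\int d\omega\,\omega^n/(e^{\omega/T}-1)=n!\,\zeta_{n+1}T^{n+1}$, with
$\zeta_n=\zeta(n)$. Summing over flavors, we obtain
\begin{align}
Q&=Q_0\sum_\nu\big[g_V^2F_V(\beta)+g_A^2F_A(\beta)\big],\label{Q}\\
F_{V,A}&=4\zeta_4\zeta_9R_0^{V,A}+\zeta_5\zeta_8(2R_0^{V,A}+7R_1^{V,A})
+\zeta_6\zeta_7(5R_1^{V,A}+R_2^{V,A}),\nonumber\\
Q_0&=\frac{64\,G_F^2\alpha^2T^{13}}{9\pi^7m_e^4}
=1.145\times10^6\,T_9^{13}\ \frac{\rm erg}{\rm s\,cm^3},\nonumber
\end{align}
where $T_9=T/10^9$~K. Table~\ref{tab} lists some values of these closed formulas.

\begin{table}[h]
\caption{The functions (\ref{lam}) and the rate (\ref{Q}) for three flavors. $Q$ is
in units of $10^8T_9^{13}$ erg/(s\,cm$^3$).}
\label{tab}
\begin{tabular}{c|cccccc|ccc}
\hline
$\beta$&$\lambda_1$&$\lambda_2$&$-\lambda_3$&$-\lambda_4$&$\lambda_5$&$-\lambda_6$
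&$F_V$&$F_A$&$Q$\\\hline
0.5&0.101&0.212&0.041&0.033&0.073&0.016&29.9&2.87&0.34\\
1&0.134&0.359&0.104&0.117&0.189&0.079&81.9&18.2&1.02\\
2&0.138&0.535&0.157&0.282&0.369&0.226&172&68.6&2.41\\
5&0.101&0.741&0.153&0.553&0.625&0.500&317&202&5.09\\
10&0.066&0.849&0.112&0.725&0.775&0.686&410&316&7.06\\
$\infty$&0&1&0&1&1&1&559&547&10.6\\\hline
\end{tabular}
\end{table}

For $\beta\ll1$ the rate for one flavor reduces to
\begin{equation}
Q=\frac{32}{637875\pi}\,[973\pi^2\zeta_5+12610\zeta_7]\,
\frac{G_F^2\alpha^2g_V^2}{m_e^4}\,\beta^2T^{13}.\label{weak}
\end{equation}
This is the result of \cite{Sh} divided by $8\pi$. A factor $4\pi$ is the
correction pointed out in \cite{DR2}, and the remaining 2 is the symmetry factor in
(\ref{Qdef}). For $\beta\gg1$,
\begin{equation}
F_V=189\zeta_5\zeta_8+353\zeta_6\zeta_7,\qquad
F_A=172\zeta_4\zeta_9+219\zeta_5\zeta_8+129\zeta_6\zeta_7,\label{strong}
\end{equation}
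so that $Q=1.06\times10^9T_9^{13}$ erg/(s\,cm$^3$). The numerical rate of \cite{CM}
exceeds the estimate $0.7\times10^8T_9^{13}$ erg/(s\,cm$^3$), taken there from
\cite{LS}, by at least a factor of ten. The difference was attributed to photon
dispersion and wave-function renormalization. Equation (\ref{strong}) shows that a
factor of this size is present without either effect.

The interference term, absent from $Q$, produces a recoil. Parity violation is
known to do this in other neutrino processes in a magnetic field \cite{KM}. The
momentum $\dot P_z$ emitted per unit time and volume is given by (\ref{Qdef}) with
$\omega_1+\omega_2$ replaced by $k_{1z}+k_{2z}$, and only $W_{VA}$ contributes. We
use $S=(\cos\theta_1-\cos\theta_2)/\sin\theta_1\sin\theta_2$. For $j=0,2$ the
averages of $\sin^5\theta_1\sin^3\theta_2\,SC^j$ are $(16,76)/315$ with weight
$\cos\theta_1$ and $-(16,76)/225$ with weight $\cos\theta_2$. Hence
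\begin{equation}
\dot P_z=2Q_0\,(\zeta_5\zeta_8-\zeta_6\zeta_7)\,
\big[21\lambda_5(\lambda_2-\lambda_1)+\lambda_6(2\lambda_2-\lambda_1)\big]
\sum_\nu g_Vg_A .\label{Pz}
\end{equation}
The ratio $\dot P_z/Q$ is $1.5\times10^{-4}$ at $\beta=1$ and $3.3\times10^{-4}$ for
$\beta\gg1$. The effect is due entirely to Bose statistics, since it vanishes when
all $\zeta_n$ are replaced by 1. This provides a check. For Boltzmann photons the
statistical weight depends only on $q^0$, and invariance under boosts along the
field then makes the emission even in $q_z$.

These results are exact in $B/B_c$ but have two limitations. First, the neutrino
pair carries an energy of about $12T$, so $T$ must be well below $10^9$~K. Second,
photon dispersion and diagrams with a virtual photon are of higher order in
$\alpha$ and have been omitted. In strong fields they are governed by
$\alpha\beta/3\pi$, which restricts us to $B\ll6\times10^{16}$~G. Outside these
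bounds our formulas do not replace those of \cite{Chyi,DR2,CM}. Plasma effects are
also not included, and in a cold dense magnetized plasma other photon-neutrino
reactions dominate \cite{CR}.

Within these bounds, Eq.~(\ref{Q}) gives the two-photon energy loss over the whole
range of pulsar and magnetar surface fields. Neither limiting formula is adequate
in the middle of this range. At $B=2B_c$ the weak-field law (\ref{weak}) is too
large by a factor of 2.7 and the strong-field value (\ref{strong}) by a factor of
4.4. The latter is still 50\% too large at $B=10B_c$. The axial coupling also
changes the flavor content: $\nu_\mu$ and $\nu_\tau$, negligible in weak fields,
carry 30\% of the energy in strong ones.

\end{document}
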